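\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Bel}{\mathbf B}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[The constants of Fefferman--Stein and Stein]{The constants of Fefferman--Stein and Stein\\ via Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We find the best constants in the Fefferman--Stein vector-valued maximal
inequality for martingales (and for the dyadic maximal operator) and in Stein's
inequality for conditional expectations. Both come from one Bellman function,
which is obtained by solving a Monge--Amp\`ere equation.
\end{abstract}

\section{Introduction}

Let $\E_n$ be the conditional expectations of a filtration, and let
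$f^*=\sup_n|\E_nf|$. Doob's inequality~\cite{Do} says that $\|f^*\|_p\le
p'\|f\|_p$, and the constant $p'=\frac p{p-1}$ cannot be lowered. In Harmonic
Analysis one usually has to treat many functions at once, and two inequalities
have served this purpose for more than fifty years. The first is the
martingale form of the inequality of Fefferman and Stein~\cite{FS},
\begin{equation}
\label{FS}
\Big\|\Big(\sum_k (f_k^*)^q\Big)^{1/q}\Big\|_p\le
C\,\Big\|\Big(\sum_k|f_k|^q\Big)^{1/q}\Big\|_p\,.
\end{equation}
The second is the inequality of Stein~\cite{St}, best known for $q=2$,
\begin{equation}
\label{St}
\Big\|\Big(\sum_n|\E_nf_n|^q\Big)^{1/q}\Big\|_p\le
S\,\Big\|\Big(\sum_n|f_n|^q\Big)^{1/q}\Big\|_p\,.
\end{equation}
They hold for all $1<p,q<\infty$; see~\cite{HNVW} for a modern account.

Let us recall what is known about the constants. For $q\ge p$ interpolation
gives $C=p'$, which is sharp. In~\eqref{St} the best constant is $1$ for $q=p$,
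it is $p'$ for $q=\infty$, and by duality it is $p$ for $q=1$. For $1<q<p$ one
tests the $q$-th power of the left-hand side against a weight $W$ and then
replaces $W$ by its maximal function, as in~\cite{FS}. This gives
\begin{equation}
\label{old}
C\le q'\,(p/q)^{1/q}\,,\qquad S\le (p/q)^{1/q}\,.
\end{equation}
These bounds have the correct order of growth in $p$ (for Stein's inequality,
and for the different behavior of its noncommutative version, see~\cite{JX}).
To our knowledge, the best constant has not been found for any pair
$1<q<p<\infty$ in~\eqref{FS}, nor for any pair $p\ne q$ in $(1,\infty)$
in~\eqref{St}. We prove that the best constants are
\begin{equation}
\label{const}
C_{p,q}=\frac p{p-1}\,\max\Big\{1,\frac{p-1}{q-1}\Big\}^{1/q},\qquad
S_{p,q}=\Big(\frac pq\Big)^{1/q}\Big(\frac{p'}{q'}\Big)^{1/q'}.
\end{equation}
In particular, the constant in Stein's original inequality is
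$\frac p{2\sqrt{p-1}}$. For $q<p$ we have $C_{p,q}=q'S_{p,q}$, so both bounds
in~\eqref{old} improve by the same factor $(p'/q')^{1/q'}$.

The loss in~\eqref{old} occurs when $W$ is replaced by $W^*$. What should
replace it? The answer is the weight
\begin{equation}
\label{weight}
W^*\Big(\frac{(q-1)\,W^*}{q\,W^*-W}\Big)^{q-1},
\end{equation}
which is not easy to guess. To find it we follow Vasyunin and
Volberg~\cite{VV}, who derived Burkholder's function~\cite{Bu1} from a
homogeneous Monge--Amp\`ere equation. Their scheme is to foliate the domain by
segments on which the solution is linear, to identify the segments by combining
Euler's homogeneity relation with a Neumann-type boundary condition, to glue the
pieces, and finally to verify the candidate. In our problem the obstacle is
unknown as well, because it contains the weight. The Monge--Amp\`ere equation
determines both.

Several ingredients have a history of their own. The Bellman function of the
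scalar maximal operator was introduced by Nazarov and Treil~\cite{NT}, computed
by Melas~\cite{Me}, and derived from the Monge--Amp\`ere equation by Slavin,
Stokolos and Vasyunin~\cite{SSV}. The expression $y^{q-1}(y-q'x)$ comes from
Burkholder's proof of Doob's inequality~\cite{Bu2}. It is a martingale of
Az\'ema--Yor type~\cite{AY}, and so is the power $1-q'$ of~\eqref{weight}.
Bellman functions depending on a weight and its running maximum have been used
by Os\c ekowski, see for example~\cite{Os}. The interleaving of two filtrations
in Section~\ref{extremal} is close to an argument of Qiu~\cite{Qi} for Stein
constants of iterated $L^p(L^q)$ spaces.

\section{Notations and definitions}

Throughout, $1<p,q<\infty$, and a prime denotes the conjugate exponent.
In~\eqref{FS} and~\eqref{St} the filtration $(\F_n)_{n\ge0}$ lives on an
arbitrary probability space. The dyadic filtration on $[0,1)$ is denoted by
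$(\D_n)_{n\ge0}$.

A martingale $(X_t)_{t\in[0,\infty]}$ is called \emph{admissible} if it has
continuous paths and takes its values in a compact subinterval of
$(0,\infty)$. We write $X^*_t=\sup_{s\le t}X_s$. An \emph{admissible pair}
consists of two admissible martingales $X$, $W$ with respect to the same
filtration.

We shall work in the domain $\Omega$ and in its open neighborhood $\mathcal O$,
$$
\Omega=\{(x,y,w,z):\ 0<x\le y,\ 0<w\le z\},\qquad
\mathcal O=\{x>0,\ y>0,\ 0<w<qz\}.
$$
On $\mathcal O$ put
\begin{equation}
\label{v}
\mu=\frac{qz-w}{(q-1)z}\,,\qquad v(w,z)=z\mu^{1-q}\,,\qquad
V=wy^q-(q')^qx^q\,v(w,z)\,.
\end{equation}
Thus~\eqref{weight} is $v(W,W^*)$.

\medskip

\noindent{\bf Definition.} Let $(x,y,w,z)\in\Omega$. To an admissible pair with
$X_0=x$, $W_0=w$ we attach the $\Omega$-valued process
\begin{equation}
\label{xi}
\xi_t=(X_t,Y_t,W_t,Z_t),\qquad Y_t=\max\{y,X^*_t\},\quad Z_t=\max\{z,W^*_t\}.
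\end{equation}
The Bellman function of our problem is
$$
\Bel(x,y,w,z)=\sup\,\E\,V(\xi_\infty)\,,
$$
the supremum being taken over all such pairs on all probability spaces.

\medskip

\noindent{\bf Remark 1.} In $\Omega$ we have
\begin{equation}
\label{between}
w\le v(w,z)\le z\,.
\end{equation}
Indeed, $\mu\ge1$ there, and $\mu^{1-q}\ge1-(q-1)(\mu-1)=w/z$ by convexity.

\medskip

\noindent{\bf Remark 2.} Continuity of paths is used in the proof of
Theorem~\ref{tB}. It will not restrict the inequalities~\eqref{FS}
and~\eqref{St}, see Lemma~\ref{reduction}.

\section{The main results}

\begin{theorem}
\label{tB}
The Bellman function is given on $\Omega$ by
\begin{equation}
\label{B}
\Bel(x,y,w,z)=
\begin{cases}
wy^q-(q')^qx^q\,v(w,z),&\text{if }\ q'x\le\mu y,\\
qzy^{q-1}(y-q'x),&\text{if }\ q'x\ge\mu y.
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}
\label{tFS}
Inequality~\eqref{FS} holds for every filtration with the constant $C_{p,q}$
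from~\eqref{const}. This constant is the best possible, already for the dyadic
filtration.
\end{theorem}

\begin{theorem}
\label{tSt}
Inequality~\eqref{St} holds for every filtration with the constant $S_{p,q}$
from~\eqref{const}. This constant is the best possible, already for the dyadic
filtration.
\end{theorem}

\noindent{\bf Remark.} It follows that $C_{p,q}$ is the norm of the dyadic
maximal operator on $L^p(\R^d;\ell^q)$ for every $d$. For the upper bound apply
Theorem~\ref{tFS} on each dyadic cube of side $2^N$, add, and let $N\to\infty$.
For the lower bound take functions on the unit cube that depend on the first
coordinate only.

\section{How to find the Bellman function}

This section explains where~\eqref{v} and~\eqref{B} come from. The reasoning is
informal, and the proofs in the following sections do not depend on it.

Suppose that we look for an inequality
$$
\E\,(X^*_\infty)^qW_\infty\le c\,\E\,X_\infty^q\,v(W_\infty,W_\infty^*)
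$$
with an unknown constant $c$ and an unknown $1$-homogeneous function $v$,
normalized by $v(z,z)=z$. Let $V=wy^q-cx^qv$, and let $B$ be the corresponding
Bellman function. Homogeneity gives two Euler relations,
\begin{equation}
\label{euler}
xB_x+yB_y=qB\,,\qquad wB_w+zB_z=B\,.
\end{equation}
Fix $y$ and $z$. As long as $(X,W)$ stays inside the rectangle
$(0,y)\times(0,z)$, the maxima do not move. Hence $B$ must be concave in
$(x,w)$, and we expect the concavity to degenerate:
\begin{equation}
\label{MA}
B_{xx}B_{ww}=B_{xw}^2\,.
\end{equation}
The maxima grow on the sides $x=y$ and $w=z$, so $B_y\le0$ on the first side
and $B_z\le0$ on the second. Where extremal martingales do increase a maximum,
the corresponding inequality should be an equality.

If $x$ is small compared with $y$, it should not pay to increase $Y$, and we
expect $B=V$. So we ask that the obstacle itself solve~\eqref{MA}. Since
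$$
V_{xx}V_{ww}-V_{xw}^2=c^2qx^{2q-2}\big[(q-1)vv_{ww}-qv_w^2\big],
$$
this means that $v^{1-q'}$ is affine in $w$. The condition $v_z=0$ at $w=z$,
together with Euler's relation, gives $v_w(z,z)=1$. Therefore
$v^{1-q'}=z^{1-q'}\mu$, which is~\eqref{v}. The extremal trajectories of this
solution, that is, the segments along which it is linear, form a fan with
vertex at the point $(x,w)=(0,qz)$ outside the rectangle.

\begin{figure}[ht]
\begin{center}
\setlength{\unitlength}{1.4pt}
\begin{picture}(170,98)(-15,-12)
\put(0,0){\vector(1,0){145}}
\put(0,0){\vector(0,1){80}}
\put(0,60){\line(1,0){120}}
\put(120,0){\line(0,1){60}}
\put(10,60){\line(1,-6){10}}
\put(20,60){\line(1,-3){20}}
\put(30,60){\line(1,-2){30}}
\put(40,60){\line(2,-3){40}}
\put(50,60){\line(5,-6){50}}
\thicklines
\put(60,60){\line(1,-1){60}}
\put(148,-2){\footnotesize $x$}
\put(3,78){\footnotesize $w$}
\put(118,-8){\footnotesize $y$}
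\put(-7,58){\footnotesize $z$}
\put(52,64){\footnotesize $y/q'$}
\put(92,42){\footnotesize affine}
\end{picture}
\caption{The fan and the triangle for $q=2$.}
\label{fig}
\end{center}
\end{figure}

The solution $V$ cannot be used on the side $x=y$, because
$V_y=qwy^{q-1}>0$. The last acceptable trajectory is the one through the corner
$(y,0)$. Its equation is $q'x=\mu y$, and it cuts off a triangle
(Fig.~\ref{fig}). We continue the solution into the triangle by the tangent
plane along this trajectory, on which
$$
V_x=-cq(q')^{1-q}zy^{q-1},\qquad V_w=y^q\big(1-c(q')^{-q}\big).
$$
By~\eqref{euler}, the condition $B_y=0$ on the side $x=y$ reads $yB_x=qB$. Since
$B_x$ is constant in the triangle, we need $B_w=0$. Thus $c=(q')^q$, and the
plane is $qzy^{q-1}(y-q'x)$. We have arrived at~\eqref{B}.

\section{Proof of Theorem~\ref{tB}. Verification theorem}

From now on $B$ denotes the right-hand side of~\eqref{B}, considered on all of
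$\mathcal O$.

\begin{lemma}
\label{prop}
The functions $B$ and $V$ belong to $C^1(\mathcal O)$, they are concave in
$(x,w)$ for fixed $(y,z)$, and $B\ge V$. Moreover, in $\Omega$ we have $B_y=0$
if $x=y$, and $B_z\le0$, $v_z=0$ if $w=z$.
\end{lemma}

\begin{proof}
For $t\ge0$ consider the function
$$
\Lambda_t=w(y^q-t^q)+qzt^{q-1}(t-q'x)\,,
$$
which is affine in $(x,w)$. We have
$$
\partial_t\Lambda_t=qt^{q-2}\big[(qz-w)t-qzx\big].
$$
So $\Lambda_t$ decreases for $t<\tau$ and increases for $t>\tau$, where
$\tau=\frac{qzx}{qz-w}=q'x/\mu$. Substitution gives
$\Lambda_\tau=wy^q-q'zx\tau^{q-1}=V$ and $\Lambda_y=qzy^{q-1}(y-q'x)$. Hence
$$
V=\min_{t\ge0}\Lambda_t\,,\qquad B=\min_{0\le t\le y}\Lambda_t\,.
$$
This proves the concavity and the inequality $B\ge V$.

Put $t=\min\{y,\tau\}$. In both regions
$$
B_x=-qq'zt^{q-1},\qquad B_w=y^q-t^q,\qquad B_z=qt^{q-1}(t-q'x)\,.
$$
Further, $B_y=qwy^{q-1}$ if $\tau<y$, and $B_y=q^2zy^{q-2}(y-x)$ if $\tau>y$.
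The two expressions agree when $\tau=y$, because then $qz(y-x)=wy$. Thus
$B\in C^1(\mathcal O)$.

If $x=y$, then $\tau>y$ and $B_y=0$. If $w=z$, then $t\le\tau=q'x$ and
$B_z\le0$. Finally, $v_z/v=\frac qz-\frac{q(q-1)}{qz-w}$ vanishes at $w=z$.
\end{proof}

\begin{lemma}
\label{est}
Let $G\in C^1(\mathcal O)$ be concave in $(x,w)$. Suppose that in $\Omega$ we
have $G_y\le0$ if $x=y$, and $G_z\le0$ if $w=z$. Then every process~\eqref{xi}
satisfies
$$
\E\,G(\xi_\infty)\le\E\,G(\xi_s)\,,\qquad 0\le s<\infty\,.
$$
\end{lemma}

\begin{proof}
The process $\xi$ stays in a compact set $K\subset\Omega$. Fix a compact
neighborhood of $K$ in $\mathcal O$, let $\omega$ be the modulus of continuity
of $\nabla G$ on it, and take $\delta>0$ so small that it contains the
$4\delta$-neighborhood of $K$. Put $\tau_0=s$ and
$$
\tau_{i+1}=\inf\{t\ge\tau_i:\ |X_t-X_{\tau_i}|+|W_t-W_{\tau_i}|=\delta\},
\qquad\inf\emptyset=\infty\,.
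$$
The paths are continuous on $[0,\infty]$, so almost surely $\tau_i=\infty$ for
large $i$. On $[\tau_i,\tau_{i+1}]$ each coordinate of $\xi$ stays within
$\delta$ of its initial value. Consider the intermediate point
$$
\zeta_i=(X_{\tau_{i+1}},Y_{\tau_i},W_{\tau_{i+1}},Z_{\tau_i})\,.
$$
By concavity,
$$
G(\zeta_i)\le G(\xi_{\tau_i})+G_x(\xi_{\tau_i})(X_{\tau_{i+1}}-X_{\tau_i})
+G_w(\xi_{\tau_i})(W_{\tau_{i+1}}-W_{\tau_i})\,,
$$
and optional stopping gives $\E\,G(\zeta_i)\le\E\,G(\xi_{\tau_i})$.

If $Y_{\tau_{i+1}}>Y_{\tau_i}$, then $X_t=Y_t$ for some
$t\in[\tau_i,\tau_{i+1}]$, and $G_y(\xi_t)\le0$. The segment
$[\zeta_i,\xi_{\tau_{i+1}}]$ lies within distance $4\delta$ of $\xi_t$, so
$G_y\le\omega(4\delta)$ on it. The same argument applies to $Z$. Hence in all
cases
$$
G(\xi_{\tau_{i+1}})-G(\zeta_i)\le\omega(4\delta)
\big(Y_{\tau_{i+1}}-Y_{\tau_i}+Z_{\tau_{i+1}}-Z_{\tau_i}\big)\,.
$$
Summing over $i$ and using bounded convergence we obtain
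$$
\E\,G(\xi_\infty)\le\E\,G(\xi_s)+\omega(4\delta)\,\E(Y_\infty+Z_\infty)\,.
$$
It remains to let $\delta\to0$.
\end{proof}

The two lemmas give $\E V(\xi_\infty)\le\E B(\xi_\infty)\le B(\xi_0)$, that is,
$\Bel\le B$. The next lemma completes the proof of Theorem~\ref{tB}.

\begin{lemma}
\label{oppos}
We have $\Bel\ge B$ in $\Omega$.
\end{lemma}

\begin{proof}
If $q'x\le\mu y$, take constant martingales. Let $q'x>\mu y$, and fix $\gamma$
with $1/q'<\gamma<x/y$. Let $W\equiv w$, and let $X$ be a Brownian motion
started at $x$ and stopped as soon as $X=\gamma Y$. Since $Y$ grows only when
$X=Y$, It\^o's formula shows that $Y^{q-1}(q'X-Y)$ is a local martingale. It
lies between $(q'\gamma-1)Y^q$ and $q'Y^q$. The lower bound and Fatou's lemma
give $\E Y_\infty^q<\infty$, and then the upper bound shows that it is a
uniformly integrable martingale. Therefore
$(q'\gamma-1)\E Y_\infty^q=y^{q-1}(q'x-y)$, and
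$$
\E V(\xi_\infty)=\frac{(q'\gamma)^q\,v(w,z)-w}{q'\gamma-1}\;y^{q-1}(y-q'x)\,.
$$
If we also stop $X$ at a level $R$, it becomes admissible. Letting
$R\to\infty$, we see by dominated convergence that $\Bel$ is not less than the
last expression.

If $w<z$, take $\gamma=\mu/q'$. The fraction is then
$(z\mu-w)/(\mu-1)=qz$. If $w=z$, let $\gamma\downarrow1/q'$. The fraction tends
to $qz$.
\end{proof}

\section{The constants $C_{p,q}$ and $S_{p,q}$ from function $\Bel$}

We first record two weighted inequalities. In view of~\eqref{between}, the
first of them strengthens the weighted inequality of Fefferman and Stein, which
has $W^*_\infty$ on the right.

\begin{cor}
\label{weighted}
Let $X$, $W$ be an admissible pair and $v_\infty=v(W_\infty,W^*_\infty)$. Then
\begin{align}
\label{w1}
\E\,(X^*_\infty)^qW_\infty&\le(q')^q\,\E\,X_\infty^qv_\infty\,,\\
\label{w2}
\E\,X_s^qW_\infty&\le\E\,X_\infty^qv_\infty\,,\qquad 0\le s<\infty\,.
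\end{align}
\end{cor}

\begin{proof}
It suffices to treat constant $X_0$, $W_0$, since we may condition on the initial
$\sigma$-algebra. Take $y=X_0$ and $z=W_0$. Then~\eqref{w1} follows from
$B(x,x,w,w)=-q'wx^q\le0$.

By Lemma~\ref{prop}, the function $G=-x^qv=(q')^{-q}(V-wy^q)$ satisfies the
assumptions of Lemma~\ref{est}. Together with~\eqref{between} this gives
$$
\E\,X_\infty^qv_\infty\ge\E\,X_s^q\,v(W_s,W^*_s)\ge\E\,X_s^qW_s
=\E\,X_s^qW_\infty\,. \qedhere
$$
\end{proof}

Now we need the sharp bound for the norm of $v_\infty$. It rests on an
elementary inequality. For $a>-1$, $a\ne0$, put
$$
h_a(s)=(1+as)^{1+1/a}-as\,.
$$

\begin{lemma}
\label{elem}
If $-1<b<0<a$ and $-1/a\le s\le1$, then $h_b(s)\le h_a(s)$.
\end{lemma}

\begin{proof}
Let $\Delta=h_a-h_b$. We have
$$
h_a'(s)=1+(1+a)\big[(1+as)^{1/a}-1\big],\qquad h_a''(s)=(1+a)(1+as)^{1/a-1},
$$
and the same formulas hold for $b$. In particular, $\Delta(0)=\Delta'(0)=0$.

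For $s\le0$ we have $(1+as)^{1/a}\le e^s\le(1+bs)^{1/b}\le1$. Since
$1+a>1+b>0$, it follows that $\Delta'\le0$, and so $\Delta\ge0$.

For $0\le s\le1$ we have
$$
(\log h_a'')'=\frac{1-a}{1+as}<1<\frac{1-b}{1+bs}=(\log h_b'')'\,,
$$
and $h_a''(0)>h_b''(0)$. Thus $\Delta''$ changes sign at most once, from plus
to minus, and then the same is true of $\Delta'$. Hence $\Delta$ attains its
minimum over $[0,1]$ at an endpoint, and it is enough to prove that
$h_b(1)\le e\le h_a(1)$. Both inequalities follow, after division by $b$ or by
$a$, from
$$
D(t):=(1+t)\log(1+t)-t\log(e+t)\ge0\,,\qquad t>-1\,.
$$
To prove this, put $u=1/(e+t)$. Then $D'(t)=\log(1-(e-1)u)+eu$. This is a
concave function of $u$ that vanishes at $u=0$ and at $u=1/e$. Therefore
$D'\ge0$ for $t>0$ and $D'\le0$ for $t<0$, while $D(0)=0$.
\end{proof}

\begin{lemma}
\label{norm}
Let $q<p$ and $r=(p/q)'$. Every admissible martingale $W$ satisfies
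$$
\|v(W_\infty,W^*_\infty)\|_r\le S_{p,q}^q\,\|W_\infty\|_r\,.
$$
\end{lemma}

\begin{proof}
Put
$$
\theta=\frac qp=\frac1{r'}\,,\qquad a=\frac1{r-1}\,,\qquad
b=-\frac1{1+r(q-1)}\,.
$$
Given $0<w\le z$, define $s$ by $w=\theta z(1+as)$. Then $-1/a<s\le1$. Since
$\theta a=1/r$ and $q-\theta=-1/(rb)$, we have
$$
\mu=\frac{q-\theta-s/r}{q-1}=\frac{q'}{p'}\,(1+bs)\,.
$$
Note that $S_{p,q}^q=\theta^{-1}(q'/p')^{1-q}$, $\,1+1/b=r(1-q)$, and $1+1/a=r$.
Therefore
$$
\big(S_{p,q}^{-q}\,v\big)^r=(\theta z)^r(1+bs)^{1+1/b},\qquad
w^r=(\theta z)^r(1+as)^{1+1/a}.
$$
By Lemma~\ref{elem},
$$
\big(S_{p,q}^{-q}\,v\big)^r\le w^r-(a-b)(\theta z)^rs
=w^r+\frac{a-b}a\,\theta^r\,z^{r-1}(z-r'w)\,.
$$
Substitute $w=W_\infty$, $z=W^*_\infty$ and take expectations. The last term
contributes a nonpositive amount, by Doob's inequality in the form
$\E(W^*_\infty)^r\le r'\,\E(W^*_\infty)^{r-1}W_\infty$.
\end{proof}

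Next we pass from arbitrary filtrations to continuous paths. Let
$(\mathcal B_t)$ be the completed filtration of a Brownian motion $\beta$. All
its martingales have continuous versions~\cite[Ch.~V]{RY}.

\begin{lemma}
\label{reduction}
To prove~\eqref{FS} or~\eqref{St} with a given constant for all filtrations, it
is enough to prove it for $\F_n=\mathcal B_n$ and for finitely many functions
with values in a compact subinterval of $(0,\infty)$.
\end{lemma}

\begin{proof}
We may assume that the $f_k\in L^p$ are nonnegative and, by monotone
convergence, that there are finitely many of them and that $n\le N$. After
adding two $\sigma$-algebras and shifting the indices, we may assume that
$\F_0$ is trivial and that the $f_k$ are $\F_N$-measurable.

Let $\F_n^i\subset\F_n$ be the finite algebra generated by the sets
$\{\E_mf_k>j2^{-i}\}$ with $m\le n$, $0\le j\le4^i$ and arbitrary $k$. These
algebras increase in $n$ and in $i$, and $\E(f_k|\F_n^i)\to\E_nf_k$ in $L^p$ as
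$i\to\infty$. So we may assume that all the $\F_n$ are finite. Adding a small
constant, we may also assume that the $f_k$ are positive.

Now copy the atoms to the Wiener space by induction on $n$. Split the copy of
each atom of $\F_{n-1}$ according to the value of $\beta_n-\beta_{n-1}$, in the
proportions in which $\F_n$ splits that atom. The increments of $\beta$ are
independent, so the conditional expectation of the copy of $f_k$ with respect
to $\mathcal B_n$ is the copy of $\E_nf_k$. All joint distributions are
preserved.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorems~\ref{tFS} and~\ref{tSt}]
First let $q<p$. In the setting of Lemma~\ref{reduction} the martingales
$X^k_t=\E(f_k|\mathcal B_t)$ are admissible. Put
$$
\Phi=\sum_k\big((X^k)^*_\infty\big)^q,\qquad
W_t=\E\big(\Phi^{p/q-1}\,\big|\,\mathcal B_t\big).
$$
The martingale $W$ is admissible too. Using~\eqref{w1} for each $k$, then
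H\"older's inequality and Lemma~\ref{norm}, we get
$$
\|\Phi\|_{p/q}\|W_\infty\|_r=\E\,\Phi W_\infty\le
(q')^q\,\E\sum_kf_k^q\,v_\infty\le
(q'S_{p,q})^q\Big\|\sum_kf_k^q\Big\|_{p/q}\|W_\infty\|_r\,.
$$
Since $f_k^*\le(X^k)^*_\infty$, this proves~\eqref{FS} with the constant
$q'S_{p,q}$. Its $q$-th power is $\frac p{q-1}(p')^{q-1}=C_{p,q}^q$. The same
computation with $\Phi=\sum_n(X^n_n)^q$, and with~\eqref{w2} in place
of~\eqref{w1}, proves~\eqref{St} with the constant $S_{p,q}$.

For $q=p$ inequality~\eqref{St} is Jensen's inequality. The operator
$(f_n)\mapsto(\E_nf_n)$ is self-adjoint and $S_{p,q}=S_{p',q'}$, so the case
$q>p$ follows by duality.

It remains to prove~\eqref{FS} for $q\ge p$. This case is known, and we include
the short argument. Let $F=(\sum|f_k|^q)^{1/q}$ and write
$|f_k|=F^{1-p/q}g_k^{p/q}$ with $g_k\ge0$, $\sum g_k^p=F^p$. H\"older's
inequality gives $(f_k^*)^q\le(F^*)^{q-p}(g_k^*)^p$. By the inequalities of
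H\"older and Doob,
$$
\E\Big(\sum_k(f_k^*)^q\Big)^{p/q}\le
\big(\E(F^*)^p\big)^{1-p/q}\Big(\sum_k\E(g_k^*)^p\Big)^{p/q}
\le(p')^p\,\E F^p\,. \qedhere
$$
\end{proof}

\section{Extremal sequences}
\label{extremal}

We use the known fact that Doob's constant is sharp for the dyadic filtration,
for every exponent in $(1,\infty)$, see~\cite{Me}. It settles the case $q\ge p$
of Theorem~\ref{tFS}. In Theorem~\ref{tSt} the case $q=p$ is trivial, and $q>p$
is dual to $q<p$. So let $q<p$, and put
$$
\theta=q/p<1\,,\qquad\kappa=q'/p'>1\,.
$$

Fix positive integers $l$ and $m$. Cut the binary digits of a point of $[0,1)$
into consecutive blocks $b_0,a_1,b_1,a_2,b_2,\dots$, where each $b_n$ has $m$
digits and each $a_n$ has $l$ digits. The digits that precede $b_n$ generate
$\D_{n(l+m)}$. Let $\nu$ be the least $n\ge0$ such that $a_{n+1}$ consists of
zeros. Then $\nu=j$ with probability $(1-\alpha)\alpha^j$, where
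$\alpha=1-2^{-l}$.

\begin{proof}[Sharpness in Theorem~\ref{tSt}]
For $0\le n\le N$ put
$$
f_n=\alpha^{-n/p+(\kappa-1)(\nu-n)}\,\mathbf 1_{\{\nu\ge n\}}\,,\qquad
g_n=\E\big(f_n\,\big|\,\D_{n(l+m)}\big).
$$
Given $\D_{n(l+m)}$, on the set $\{\nu\ge n\}$ the variable $\nu-n$ has the
same law as $\nu$. Hence
$$
g_n=c\,\alpha^{-n/p}\,\mathbf 1_{\{\nu\ge n\}}\,,\qquad
c=\frac{1-\alpha}{1-\alpha^\kappa}\,.
$$
Since $q(\kappa-1+1/p)=\kappa$, for $n\le\nu$ we have
$f_n^q=\alpha^{-\theta\nu}\alpha^{\kappa(\nu-n)}$. Also, for $\nu\ge N$ each
$f_n$ decreases with $\nu$. So
$\sum_nf_n^q\le\alpha^{-\theta\min\{\nu,N\}}/(1-\alpha^\kappa)$, and
$$
\E\Big(\sum_nf_n^q\Big)^{p/q}\le
\frac{(1-\alpha)N+1}{(1-\alpha^\kappa)^{p/q}}\,.
$$
On the other hand, on the set $\{\nu=j\}$ with $j\le N$ we have
$\sum_ng_n^q=c^q\alpha^{-\theta j}(1-\alpha^{\theta(j+1)})/(1-\alpha^\theta)$.
Therefore
$$
\E\Big(\sum_ng_n^q\Big)^{p/q}\ge
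\frac{c^p(1-\alpha)}{(1-\alpha^\theta)^{p/q}}
\sum_{j=0}^N\big(1-\alpha^{\theta(j+1)}\big)^{p/q}.
$$
The last sum is $N(1+o(1))$. Thus
\begin{equation}
\label{ratio}
\liminf_{N\to\infty}
\frac{\|\sum_ng_n^q\|_{p/q}}{\|\sum_nf_n^q\|_{p/q}}\ge
c^q\,\frac{1-\alpha^\kappa}{1-\alpha^\theta}\,.
\end{equation}
The right-hand side does not depend on $m$, and as $l\to\infty$ it tends to
$\kappa^{1-q}/\theta=S_{p,q}^q$.
\end{proof}

The blocks $b_n$ have not been used so far. We now place in each of them an
almost extremal function for Doob's inequality in $L^q$.

\begin{proof}[Sharpness in Theorem~\ref{tFS}]
Given $\ve\in(0,1)$, choose $m$ and a $\D_m$-measurable $\eta\ge0$ with
$\|\eta\|_q=1$ and $\|\eta^*\|_q\ge q'-\ve$. Regard $\eta$ and $\eta^*$ as
functions on $\{0,1\}^m$, and let $\oplus$ denote digitwise addition modulo $2$.
With $f_n$ and $g_n$ as above, put
$$
f_{n,j}=2^{-m/q}f_n\,\eta(b_n\oplus j)\,,\qquad 0\le n\le N,\quad j\in\{0,1\}^m.
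$$
At every point $b_n\oplus j$ runs through $\{0,1\}^m$ together with $j$, so
$\sum_jf_{n,j}^q=f_n^q$.

The function $f_n$ depends only on the blocks $a_i$. By independence of the
digits, for $0\le i\le m$,
$$
\E\big(f_{n,j}\,\big|\,\D_{n(l+m)+i}\big)=
2^{-m/q}g_n\cdot\E(\eta|\D_i)(b_n\oplus j)\,.
$$
Hence $f_{n,j}^*\ge2^{-m/q}g_n\,\eta^*(b_n\oplus j)$, and
$\sum_j(f_{n,j}^*)^q\ge(q'-\ve)^qg_n^q$. By~\eqref{ratio}, any constant
in~\eqref{FS} is at least $(q'-\ve)S_{p,q}$. Letting $\ve\to0$ we get
$q'S_{p,q}=C_{p,q}$.
\end{proof}

We finish with the dual form of Theorem~\ref{tFS}. It is the vector-valued
version of the inequality $\|\sum\E_nf_n\|_p\le p\,\|\sum f_n\|_p$ for
nonnegative functions.

\begin{cor}
For every filtration and all $f_{k,n}\ge0$,
$$
\Big\|\Big(\sum_k\Big(\sum_n\E_nf_{k,n}\Big)^q\Big)^{1/q}\Big\|_p\le
p\,\max\Big\{1,\frac{q-1}{p-1}\Big\}^{1/q'}
\Big\|\Big(\sum_k\Big(\sum_nf_{k,n}\Big)^q\Big)^{1/q}\Big\|_p\,,
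$$
and the constant is the best possible.
\end{cor}

\begin{proof}
The constant equals $C_{p',q'}$. We may assume that all sums are finite and
that $n\le N$. For $g_k\ge0$ we have
$$
\E\sum_{k,n}g_k\,\E_nf_{k,n}=\E\sum_{k,n}f_{k,n}\,\E_ng_k
\le\E\sum_k\Big(\max_{n\le N}\E_ng_k\Big)\sum_nf_{k,n}\,,
$$
so the inequality follows from Theorem~\ref{tFS} for the exponents $p'$, $q'$.
Given $u_k\ge0$, equality holds here if $f_{k,n}$ equals $u_k$ where $n$ is the
first index at which the maximum is attained, and equals zero elsewhere. Hence
any constant in the corollary is also a constant in~\eqref{FS} for $p'$, $q'$.
\end{proof}

\end{document}
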